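\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example*}{Example}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title[Bressoud's conjecture and cyclic products]{Bressoud's positivity conjecture and cyclic products of $q$-binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

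\begin{abstract}
In 1996, Bressoud generalized the first Borwein conjecture by predicting that an alternating sum $G(N,M;\alpha,\beta,K)$ of $q$-binomial coefficients has nonnegative coefficients for fractional $\alpha$ and $\beta$. In this paper, we prove this for all admissible $N$, $M$ and $\alpha$ whenever $\alpha+\beta$ lies in an explicit interval around an even integer $2b$, where $b$ is coprime to $K$ and $K/3<b<2K/3$. For prime $K$, these intervals contain a positive proportion of the admissible values of $\alpha+\beta$. For every odd $K\ge7$, we also settle all cases in which $\alpha+\beta$ is within $1/4$ of $K\pm1$. The proof is combinatorial, and rests on a canonical factorization of binary words. The full conjecture is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

One of the best known positivity problems in the theory of partitions is the first Borwein conjecture \cite{And95}. It asserts that the polynomials $A_n$, $B_n$ and $C_n$ defined by
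$$
\prod_{i=1}^n(1-q^{3i-2})(1-q^{3i-1})=A_n(q^3)-qB_n(q^3)-q^2C_n(q^3)
$$
have nonnegative coefficients. It was proved by Wang \cite{Wang} with the saddle point method. All three polynomials are instances, with $K=3$, of
\begin{equation}\label{eq:G}
G(N,M;\alpha,\beta,K):=\sum_{j\in\ZZ}(-1)^jq^{\frac12Kj((\alpha+\beta)j+\alpha-\beta)}\qb{N+M}{N-Kj},
\end{equation}
a family which also contains finite forms of the Rogers--Ramanujan identities. Bressoud proposed the following generalization.

\begin{conjecture}[Bressoud {\cite[Conjecture 6]{Bre96}}]\label{conj}
Let $K$ be a positive integer, and let $N$, $M$, $\alpha K$ and $\beta K$ be nonnegative integers such that $1\le\alpha+\beta\le 2K-1$, with strict inequalities when $K=2$, and $\beta-K\le N-M\le K-\alpha$. Then $G(N,M;\alpha,\beta,K)$ has nonnegative coefficients.
\end{conjecture}

When $\alpha$ and $\beta$ are integers, \eqref{eq:G} counts partitions with prescribed hook differences, by a theorem of Andrews, Baxter, Bressoud, Burge, Forrester and Viennot \cite{ABBBFV}. The difficulty lies in the fractional case. Many fractional families have been settled by explicit identities and positivity preserving transformations, in the work of Ismail, Kim and Stanton \cite{IKS}, Warnaar \cite{War01,War03}, Berkovich and Warnaar \cite{BW}, Berkovich \cite{Ber20,Ber22}, and Berkovich and Dhar \cite{BD}. A typical example is Warnaar's family $G(L,L;b,b+1/K,K)$, with $0<b<K$ coprime to $K$, which comes from the Burge transform \cite{Bur}. On the analytic side, Wang's method was developed further in \cite{WK}. A proof of the Ismail--Kim--Stanton sign conjecture, which concerns $\alpha+\beta=K$ with $K$ odd, has recently appeared in \cite{IKSproof}.

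Our objective is to prove Conjecture~\ref{conj} on whole intervals of $\alpha+\beta$, with no further restriction on $N$, $M$ or $\alpha$.

\begin{theorem}\label{th:main}
Let $b$ be coprime to $K$, with $K/3<b<K/2$. Define $v\in\{1,\ldots,b\}$ by $vK\equiv2\pmod b$, and put $\kappa:=\min(v-1,b-v)$. Then Conjecture~\ref{conj} holds whenever
$$
|\alpha+\beta-2b|\le\frac{\kappa}{K}\qquad\text{or}\qquad|\alpha+\beta-2(K-b)|\le\frac{\kappa}{K}.
$$
\end{theorem}

In particular, for a prime $K\ge5$ the conjecture holds whenever $\alpha+\beta$ is an even integer between $2K/3$ and $4K/3$, whatever the fractional parts of $\alpha$ and $\beta$ are. For $b=(K-1)/2$, our argument gives more.

\begin{theorem}\label{th:odd}
Let $K\ge7$ be odd. Then Conjecture~\ref{conj} holds whenever
$$
|\alpha+\beta-(K-1)|\le\tfrac14\qquad\text{or}\qquad|\alpha+\beta-(K+1)|\le\tfrac14.
$$
\end{theorem}

For $K\ge3$ there are $2K^2-2K+1$ admissible values of $\alpha+\beta$. Let $\varphi$ be Euler's function.

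\begin{corollary}\label{cor:density}
As $K\to\infty$, there are at least $\big(\frac5{72}+o(1)\big)K\varphi(K)$ values of $\alpha+\beta$ for which Conjecture~\ref{conj} holds for all admissible $N$, $M$ and $\alpha$.
\end{corollary}

For prime $K$ this is a positive proportion of all values. To our knowledge, no such statement follows from the works cited above.

The idea is to replace one $q$-binomial coefficient, in which $j$ moves in steps of $K$, by a cyclic product of $2b$ of them, in which $j$ moves in steps of $1$. Two earlier results are close in spirit. One is Carlitz's evaluation \cite{Car} of cyclic binomial sums, such as
$$
\sum_{i+j+k=n}\binom{i+j}{i}\binom{j+k}{j}\binom{k+i}{k}=\sum_{r=0}^n\binom{2r}{r}.
$$
The other is the theorem of Guo, Jouhet and Zeng \cite{GJZ} that
$$
\sum_{j}(-1)^jq^{cj^2+\binom j2}\prod_{r=1}^e\qb{n_r+n_{r+1}}{n_r+j}\qquad(n_{e+1}=n_1,\ 0\le c<e)
$$
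has nonnegative coefficients. We need different statements of both kinds, and we prove them from scratch.

Section~\ref{sec:prel} fixes the notation. In Section~\ref{sec:boundary}, we reduce the three results above to a single theorem on the case $N-M=K-1$. Section~\ref{sec:fact} is devoted to a factorization of binary words, and Section~\ref{sec:cyclic} to cyclic products. The two are combined in Section~\ref{sec:proof}, and Section~\ref{sec:final} describes what remains open.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

We write $(q)_n:=(1-q)(1-q^2)\cdots(1-q^n)$ and
$$
\qb nk:=\begin{cases}\dfrac{(q)_n}{(q)_k(q)_{n-k}}&\text{if $0\le k\le n$},\\[6pt]0&\text{otherwise}.\end{cases}
$$
For a Laurent polynomial $S$ in $q$, the notation $S\succeq0$ means that all its coefficients are nonnegative.

Let us suppress $K$ in \eqref{eq:G}, allow $N$ and $M$ to be arbitrary integers, and put
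$$
\alpha':=K-N+M-\alpha,\qquad\beta':=K+N-M-\beta.
$$
The condition on $N-M$ in Conjecture~\ref{conj} says that $\alpha',\beta'\ge0$. The symmetries and the two Pascal recurrences of the $q$-binomial coefficients give the following relations, which are recorded in \cite[Section 1]{War01}:
\begin{align}
G(N,M;\alpha,\beta)&=G(M,N;\beta,\alpha),\label{eq:sym}\\
G(N,M;\alpha,\beta)\big|_{q\mapsto1/q}&=q^{-NM}G(N,M;\alpha',\beta'),\label{eq:dual}
\end{align}
and, for $N+M\ge1$,
\begin{align}
G(N,M;\alpha,\beta)&=G(N-1,M;\alpha,\beta)+q^NG(N,M-1;\alpha-1,\beta+1),\label{eq:rec1}\\
G(N,M;\alpha,\beta)&=G(N,M-1;\alpha,\beta)+q^MG(N-1,M;\alpha+1,\beta-1).\label{eq:rec2}
\end{align}

\subsection{Words}

All words are in two letters $\sx$ and $\sy$, and may be empty. We denote by $x(w)$ and $y(w)$ the numbers of these letters in $w$, and put $|w|:=x(w)+y(w)$. Let $\inv(w)$ be the number of pairs consisting of a $\sy$ and a later $\sx$. It is classical that
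$$
\sum_{x(w)=n,\ y(w)=k}q^{\inv(w)}=\qb{n+k}{k}.
$$
We will often use the following \emph{deletion rule}. Deleting a first letter $\sx$ or a last letter $\sy$ does not change $\inv(w)$. Deleting a first letter $\sy$ lowers it by $x(w)$, and deleting a last letter $\sx$ lowers it by $y(w)$.

\section{The boundary polynomials}\label{sec:boundary}

For integers $M$, $m$ and $A$, define
\begin{equation}\label{eq:U}
U_M(m,A):=\sum_{j\in\ZZ}(-1)^jq^{m\binom j2+Aj}\qb{2M+K-1}{M+Kj}.
\end{equation}
This is \eqref{eq:G} with $N=M+K-1$, $m=K(\alpha+\beta)$ and $A=K\alpha$.

\begin{lemma}\label{le:reduce}
Let $2K\le m\le2K^2-2K$. If $U_M(m,A)\succeq0$ for all $M$ and all $0<A<K$, then Conjecture~\ref{conj} holds whenever $K(\alpha+\beta)$ equals $m$ or $2K^2-m$.
\end{lemma}

\begin{proof}
By \eqref{eq:dual}, we may assume that $K(\alpha+\beta)=m$. We show by induction on $N+M\ge0$ that $G(N,M;\alpha,\beta)\succeq0$ whenever $\alpha,\beta,\alpha',\beta'\ge0$. If $N+M=0$, then $|N|\le K/2$ and only $j=0$ can contribute.

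Let $N+M\ge1$. If $\alpha,\beta'\ge1$ we use \eqref{eq:rec1}, and if $\alpha',\beta\ge1$ we use \eqref{eq:rec2}. Otherwise, since $\alpha+\beta\ge2$ and $\alpha'+\beta'\ge2$, we have $\alpha,\alpha'<1$ or $\beta,\beta'<1$. By \eqref{eq:sym}, assume the former. Then the integer $\alpha+\alpha'=K-N+M$ is $0$ or $1$. If it is $0$, then $\alpha=0$ and the terms $j$ and $1-j$ of \eqref{eq:G} cancel. If it is $1$, then $0<\alpha<1$ and $G=U_M(m,K\alpha)$.
\end{proof}

From now on, $b$ is coprime to $K$ with $K/3<b<K/2$, and
$$
a:=K-b,\qquad s:=a-b.
$$
Thus $0<s<b$, and $s$ is coprime to both $a$ and $b$. For $k\in\ZZ$, define $\ang k\in\{1,\ldots,b\}$ by $\ang k\,s\equiv k\pmod b$.

\begin{theorem}\label{th:boundary}
Let $M$ and $\delta$ be integers. Then $U_M(2aK+\delta,A)\succeq0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $A\in\{k-1,\,a-k+1\}$ and $|\delta|\le\ang k-2$, where $s<k\le a$;
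\item[(b)] $A\in\{k,\,a-k\}$ and $|\delta|\le\ang{k-1}-1$, where $s<k\le a$;
\item[(c)] $A\in\{K-k+1,\,a+k-1\}$ and $|\delta|\le\ang k-1$, where $1\le k\le b$;
\item[(d)] $A\in\{K-k,\,a+k\}$ and $|\delta|\le\ang{k+s-1}-2$, where $1\le k\le b$;
\item[(e)] $A=a$ and $|\delta|\le b-1$.
\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{sec:fact}--\ref{sec:proof}. We first deduce the results of the introduction.

\subsection{Proof of Theorem~\ref{th:main}}

Since $K\equiv s\pmod b$, we have $v=\ang2$. Let $|\delta|\le\kappa$. By Lemma~\ref{le:reduce}, it suffices to check that Theorem~\ref{th:boundary} covers every $A$ with $0<A<K$. The value $A=a$ is covered by (e).

If $0<A<a$, then $A\in\{n,a-n\}$ for some $n$ with $s<n<a$. If $\ang{n-1}>b-v$, then (b) applies with $k=n$. Otherwise $\ang{n+1}=\ang{n-1}+v\ge v+1$, and (a) applies with $k=n+1$.

If $a<A<K$, put $n=K-A$, so that $1\le n<b$. If $\ang{n+s-1}>b-v+1$, then (d) applies with $k=n$. Otherwise $\ang{n+1}=\ang{n+s-1}+v-1\ge v$, and (c) applies with $k=n+1$.\qed

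\subsection{Proof of Theorem~\ref{th:odd}}

Take $b=(K-1)/2\ge3$. Then $s=1$, and $\ang k=k$ for $1\le k\le b$. Let $|\delta|\le\lfloor K/4\rfloor=\lfloor b/2\rfloor$. Again $A=a$ is covered by (e).

If $0<A<a$, put $n=\max(A,a-A)$, so that $\lfloor b/2\rfloor+1\le n\le b$. For $n<b$, we use (a) with $k=n+1$. For $n=b$, we use (b) with $k=b$, noting that $b-2\ge\lfloor b/2\rfloor$. If $a<A<K$, put $n=\max(K-A,A-a)$, so that $b/2\le n<b$, and use (c) with $k=n+1$. Lemma~\ref{le:reduce} completes the proof.\qed

\subsection{Proof of Corollary~\ref{cor:density}}

Each $b$ in Theorem~\ref{th:main} supplies $4\kappa+2$ values of $\alpha+\beta$, and different $b$ supply different values. Let $\bar b$ be the inverse of $b$ modulo $K$, let $\bar K$ be the inverse of $K$ modulo $b$, and let $\|\cdot\|$ denote the distance to the nearest integer. Since $\bar K/b+\bar b/K\equiv1/(bK)\pmod1$, we have
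$$
\kappa=b\,\|2\bar K/b\|+O(1)=b\,\|2\bar b/K\|+O(1).
$$
Weil's bound for Kloosterman sums \cite[Corollary 11.12]{IK} states that
$$
\bigg|\sum_{\substack{b\bmod K\\\gcd(b,K)=1}}\exp\Big(2\pi i\,\frac{hb+k\bar b}{K}\Big)\bigg|\le d(K)\gcd(h,k,K)^{1/2}K^{1/2},
$$
where $d(K)$ is the number of divisors of $K$. This is $o(\varphi(K))$ for fixed $(h,k)\ne(0,0)$. By Weyl's criterion, the points $(b/K,\bar b/K)$ become equidistributed modulo $1$. Hence
$$
\sum_b(4\kappa+2)\sim4K\varphi(K)\int_{1/3}^{1/2}t\,dt\int_0^1\|2t\|\,dt=\frac5{72}K\varphi(K),
$$
as required.\qed

\section{A factorization of binary words}\label{sec:fact}

We will cut a word into $2a$ factors,
$$
w=F_1F_2\cdots F_a\,H_a\cdots H_2H_1.
$$
The factors $F_1,\ldots,F_s$ and $H_{b+1},\ldots,H_a$ are called \emph{auxiliary}, and the other $2b$ factors are called \emph{principal}. Put
$$
\hat x(F_k):=\begin{cases}|F_k|&\text{if $k\le s$},\\x(F_k)&\text{if $k>s$},\end{cases}\qquad
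\hat y(H_k):=\begin{cases}y(H_k)&\text{if $k\le b$},\\|H_k|&\text{if $k>b$}.\end{cases}
$$
Let $\chi_k=1$ for $s<k\le b$, and $\chi_k=0$ otherwise. The \emph{standard offsets} are $g_k=\chi_k$ and $f_k=1$, for $1\le k\le a$. Throughout this section, exactly one of them is lowered by $1$. It is either some $g_k$ with $s<k\le a$ (a \emph{$g$-defect at $k$}), or some $f_k$ with $1\le k\le b$ (an \emph{$f$-defect at $k$}).

\begin{definition}
For $j\in\ZZ$, a \emph{$j$-factorization} is a tuple of words $F_1,\ldots,F_a$, $H_1,\ldots,H_a$ such that, for $1\le k\le a$,
\begin{align}
\hat x(F_k)-\hat y(H_k)&=g_k-2j\chi_k,\label{eq:R}\\
x(H_k)-y(F_{k+s})&=f_k-2j.\label{eq:C}
\end{align}
Here $k+s$ is reduced modulo $a$ to lie in $\{1,\ldots,a\}$.
\end{definition}

Adding all these equations, with \eqref{eq:C} taken twice for $k>b$, we find that
\begin{equation}\label{eq:total}
x(w)-y(w)=K-1-2Kj.
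\end{equation}

A word may have several $j$-factorizations, and we need a rule that selects one. The \emph{inner letter} of $F_k$ is its last letter, and that of $H_k$ is its first letter. The \emph{outer letter} is the one at the other end. An empty factor has neither. We fix one of two \emph{markings}, in which either all inner letters or all outer letters are marked.

For $1\le k<a$, let $\phi_k$ be the cut between $F_k$ and $F_{k+1}$, and let $\psi_k$ be the cut between $H_{k+1}$ and $H_k$. The \emph{letter at} $\phi_k$ is the marked letter of $F_k$ in the inner marking, and that of $F_{k+1}$ in the outer marking. The letter at $\psi_k$ is defined in the same way, with $H$ in place of $F$.

\begin{definition}
A $j$-factorization is \emph{reduced} if it contains none of the following patterns:
\begin{enumerate}
\item[(i)] $\sx$ at $\phi_k$ and $\sy$ at $\psi_k$, where $1\le k<a$;
\item[(ii)] $\sx$ at $\psi_k$ and $\sy$ at $\phi_{k+s}$, where $1\le k<b$;
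\item[(iii)] $\sx$ at both $\phi_{b+k}$ and $\psi_{b+k}$, and $\sy$ at both $\phi_k$ and $\psi_k$, where $1\le k<s$.
\end{enumerate}
\end{definition}

We attach two statistics to a factorization. The first is $\inv_1:=\inv(w)$. The second, $\inv_2$, is the value of $\inv$ on the word obtained from $w$ by reversing each of its halves $F_1\cdots F_a$ and $H_a\cdots H_1$ in place.

\begin{theorem}\label{th:expand}
Fix a defect, a marking, and $i\in\{1,2\}$. For all integers $M$ and $j$,
\begin{equation}\label{eq:expand}
\qb{2M+K-1}{M+Kj}=\sum q^{\inv_i},
\end{equation}
where the sum is over the reduced $j$-factorizations with $y(w)=M+Kj$.
\end{theorem}

\begin{example*}
Let $(a,b)=(3,2)$, $M=1$ and $j=0$, with the $g$-defect at $3$ and the inner marking. The reduced factorizations $(F_1,F_2,F_3,H_3,H_2,H_1)$ are
\begin{gather*}
(\varnothing,\sy\sx,\varnothing,\sx,\sx,\sx\sx),\quad(\varnothing,\sx,\sy,\sx,\sx\sx,\sx),\quad(\varnothing,\sx,\sx,\sy\sx,\sx,\sx),\\
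(\varnothing,\sx,\sx,\sx\sy,\sx,\sx),\quad(\varnothing,\sx\sx,\varnothing,\sx,\sx\sy,\sx),\quad(\sx,\sx,\varnothing,\sx,\sx,\sx\sy).
\end{gather*}
There is one for each word counted by $\qb61$.
\end{example*}

\subsection{A key lemma}

\begin{lemma}\label{le:unique}
Let $j\ne0$. Every word $w$ satisfying \eqref{eq:total} has exactly one reduced $j$-factorization. The length of $F_1\cdots F_a$ depends on $w$ only through $x(w)$.
\end{lemma}

\begin{proof}
Extend $w$ by infinitely many letters $\sy$ on both sides. For the moment, we allow the cuts $\phi_k$, $\psi_k$ and the middle cut $\phi_a=\psi_a$ to lie anywhere, in any order. A factor whose two ends are in the wrong order is called \emph{negative}, and both its letter counts are taken with a minus sign. Let $\xi_k,\eta_k$ be the signed numbers of letters $\sx,\sy$ in $F_1\cdots F_k$, and let $\xi'_k,\eta'_k$ be those in $H_k\cdots H_1$. The \emph{depths} of $\phi_k$ and $\psi_k$ are $t_k:=\xi_k+\eta_k$ and $t'_k:=\xi'_k+\eta'_k$.

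The sum of all the equations \eqref{eq:C} prescribes $\xi'_a-\eta_a=x(w)-t_a$. This fixes the middle cut, and hence $\eta_a$. By \eqref{eq:total}, the case $k=a$ of \eqref{eq:R} follows from the other equations. Put $\theta:=\eta_s$. Taking partial sums, we see that the remaining equations are equivalent to
\begin{equation}\label{eq:system}
\begin{aligned}
\eta'_k&=t_k+c_k&&(1\le k<s),\\
\eta'_k&=\xi_k+\theta+c_k&&(s\le k\le b),\\
t'_k&=\xi_k+c_k&&(b<k<a),\\
\eta_{k+s}&=\xi'_k+\theta+c'_k&&(1\le k<a),
\end{aligned}
\end{equation}
with constants $c_k,c'_k$ that do not depend on the cuts. For the third line we have used that $\xi'_b+\theta$ is constant. As $s$ is coprime to $a$ and $(a-1)s\equiv b\pmod a$, these equations link all the unknown cuts in a single chain,
\begin{equation}\label{eq:chain}
\phi_s,\ \psi_s,\ \phi_{2s},\ \psi_{2s},\ \ldots,\ \phi_b,\ \psi_b.
\end{equation}
It begins with $\eta_s=\theta$ and ends with the prescribed value of $\eta_a$.

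\smallskip
\textit{Step 1: solutions exist, and they all have the same $\theta$.}
Given $\theta$, choose the cuts one at a time along \eqref{eq:chain}, and consider the set of values that each quantity can take. Say that finite nonempty integer intervals $I(\theta)$, $\theta\in\ZZ$, \emph{tile} if $\min I(\theta+1)=\max I(\theta)+1$ for all $\theta$, and \emph{touch} if $\min I(\theta+1)=\max I(\theta)$ for all $\theta$. We have three simple facts.
\begin{itemize}
\item If the possible $\sy$-counts of a cut tile, then its depths tile and its $\sx$-counts touch.
\item If the possible depths of a cut touch, then its $\sx$-counts touch.
\item If the intervals $I(\theta)$ touch, then the intervals $I(\theta)+\theta$ tile.
\end{itemize}
Suppose that the values of $\eta_k$ tile. In each of the first three cases of \eqref{eq:system}, the values of $\xi'_k$ then touch, and so those of $\eta_{k+s}$ tile. Starting from $\eta_s=\theta$, we conclude that the values produced for $\eta_a$ tile. Hence the prescribed value is reached for exactly one $\theta$.

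\smallskip
\textit{Step 2: no solution has a negative factor.}
Let $j\ge1$. If $y(F_k)>0$, then $F_k$ is not negative, $H_k$ is not negative by \eqref{eq:R}, and $y(F_{k+s})>0$ by \eqref{eq:C}. Iterating, we are done unless $y(F_k)\le0$ for all $k$. In that case \eqref{eq:C} gives $x(H_k)<0$ for all $k$, and then \eqref{eq:R} gives $|F_k|\le0$. Thus $|w|<0$, which is absurd.

Let $j\le-1$. If $y(F_{k+s})\ge0$, then $x(H_k)\ge2$ by \eqref{eq:C}. So $H_k$ is not negative, and by \eqref{eq:R} neither is $F_k$; in particular $y(F_k)\ge0$. We are done unless $y(F_k)<0$ for all $k$. In that case all $|F_k|\le-1$, and \eqref{eq:R} gives $|H_k|<0$ for $k\le b$ and $|H_k|\le1$ for $k>b$. Again $|w|<0$.

Thus the solutions of \eqref{eq:system} are exactly the $j$-factorizations of $w$.

\smallskip
\textit{Step 3: existence of a reduced solution.}
The \emph{marked side} of a cut is the side of smaller depth in the inner marking, and the side of larger depth in the outer marking. Suppose that the letters of the extended word adjacent to the cuts on their marked sides contain one of the patterns (i)--(iii). Moving each cut of the pattern across its letter preserves \eqref{eq:system}. No factor has both ends moved, because $b\ge2$, and by Step 2 no factor becomes negative. So the letters crossed were marked letters of the adjacent factors. It is therefore immaterial whether the patterns are read in the extended word or in the factors. Moreover, a solution of smallest total depth is reduced for the inner marking, and one of largest total depth is reduced for the outer marking.

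\smallskip
\textit{Step 4: uniqueness.}
Take two distinct solutions $\Phi$ and $\Phi'$, named so that some cut of $\Phi$ moves strictly toward its marked side on passing to $\Phi'$. Consider a maximal run of consecutive cuts in \eqref{eq:chain} with this property. We show that $\Phi$ is not reduced.

Since $\theta$ is unchanged, each equation of \eqref{eq:system} equates the change of an \emph{outgoing} quantity of one cut with the change of an \emph{incoming} quantity of the next. At the two ends of the chain the changes are zero. By maximality, the incoming quantity of the first cut of the run is unchanged. It cannot be a depth, so it is a $\sy$-count, and the letter at this cut in $\Phi$ is $\sx$. Similarly, the outgoing quantity of the last cut is an unchanged $\sx$-count, and the letter there is $\sy$. In particular, for $1\le k<s$, the run neither begins at $\psi_{b+k}$ nor ends at $\phi_k$.

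Take the first cut of the run with letter $\sy$. Together with its predecessor it forms a pattern (i) or (ii), unless these two cuts are $\psi_{b+k},\phi_k$ with $1\le k<s$. In that case the run also contains $\phi_{b+k}$, with letter $\sx$, and $\psi_k$. If the letter at $\psi_k$ is $\sy$, we have pattern (iii). If it is $\sx$, we repeat the argument on the part of the run that begins at $\psi_k$. Since the run ends with $\sy$, a pattern is eventually found.
\end{proof}

\subsection{Proof of Theorem~\ref{th:expand}}

For $j\ne0$ and $i=1$, this is immediate from Lemma~\ref{le:unique}. The middle cut is at the same place in all the words, so reversing both halves permutes them. This gives the case $i=2$.

To reach $j=0$, fix $n=y(w)\ge0$ and let $j\le0$ vary. The left side of \eqref{eq:expand} is $\qb{2n+K-1-2Kj}{n}$, a Laurent polynomial in $q^j$ over $\mathbb{Q}(q)$. It suffices to show that the right side is also given by one such Laurent polynomial for all $j\le0$, since the two sides agree for $j\le-1$.

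Apply inclusion--exclusion to the patterns. Two different patterns that share a cut cannot occur together, and deleting the letters of a pattern preserves \eqref{eq:R} and \eqref{eq:C}. So the right side is a signed sum of generating functions for \emph{all} $j$-factorizations with a fixed number of letters $\sy$, with specified letters reattached to specified factors. Fix the numbers $y(F_k)$ and $y(H_k)$. Equations \eqref{eq:C} and \eqref{eq:R} then determine every $\sx$-count, as a constant or as a constant minus $2j$. For $j\le0$ these counts are automatically nonnegative, except for $x(F_k)=y(H_k)-y(F_k)$ with $k\le s$, which does not involve $j$. Hence the range of summation is finite and independent of $j$. Each term is a power of $q$ whose exponent is linear in $j$, times a product of coefficients $\qb{x+y}{y}$ with $y$ fixed. This has the required form.\qed

\section{Alternating sums of cyclic products}\label{sec:cyclic}

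Let $e:=2b$, and let $\varepsilon_1,\ldots,\varepsilon_e\in\{0,1\}$ alternate. We consider tuples of words $(C_1,\ldots,C_e)$, with indices read modulo $e$. The marked letter of $C_r$ is its last letter if $\varepsilon_r=1$, and its first letter if $\varepsilon_r=0$.

For $1\le l\le e$, a tuple is \emph{$l$-reduced} if there is no $r$ with $l<r<e$ such that $C_{r-1}$ has marked letter $\sx$ and $C_r$ has marked letter $\sy$. Fix an integer $\delta$. For $X,Y\in\ZZ^e$ and $\gamma\in\ZZ$, put
$$
S_l(X,Y;\gamma):=\sum_{j\in\ZZ}(-1)^jq^{(e+\delta)\binom j2+\gamma j}\sum q^{\inv(C_1)+\cdots+\inv(C_e)},
$$
where the inner sum is over the $l$-reduced tuples with $x(C_r)=X_r-j$ and $y(C_r)=Y_r+j$. Finally, let
$$
u_r:=1-X_{r-1}+Y_r.
$$

\begin{theorem}\label{th:cyclic}
Let $1\le\rho\le e$ and $|\delta|\le\lfloor\rho/2\rfloor-1$. Suppose that $u_\rho=1$, and that $u_r=0$ for all other $r$. Then $S_1(X,Y;\varepsilon_\rho)\succeq0$. If $\rho=e$, then $S_1(X,Y;\gamma)\succeq0$ for both $\gamma=0$ and $\gamma=1$.
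\end{theorem}

We begin with the cases in which our induction stops.

\begin{lemma}\label{le:stop}
The following hold.
\begin{enumerate}
\item[(i)] If all $u_r=0$, then $S_l(X,Y;0)=0$ for every $l$.
\item[(ii)] If all $u_r=2$, then $S_e(X,Y;e+\delta)=0$.
\item[(iii)] If all $u_r\in\{0,1,2\}$ and $X_r+Y_r=0$ for some $r$, then there are no tuples with $j\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $l=e$, the inner sum is
$$
\prod_{r=1}^e\qb{X_r+Y_r}{Y_r+j}=\prod_{r=1}^e\frac{(q)_{X_r+Y_r}}{(q)_{Y_r+1-u_r-j}\,(q)_{Y_r+j}},
$$
read as zero if an index in a denominator is negative. In (i) the terms $j$ and $1-j$ cancel, and in (ii) the terms $j$ and $-1-j$ cancel.

For general $l$ in (i), use inclusion--exclusion. Forbidden pairs that occur together involve different words. Deleting a marked $\sx$ from $C_{r-1}$ and a marked $\sy$ from $C_r$ leaves $u_1,\ldots,u_e$ unchanged. By the deletion rule, it extracts a power of $q$ independent of $j$ and changes $\gamma$ by $\varepsilon_{r-1}-(1-\varepsilon_r)=0$. So each term vanishes, by the case $l=e$.

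In (iii), the word $C_r$ is empty, so $X_r=j=-Y_r$. Then $y(C_{r+1})=u_{r+1}-1+2j$ and $x(C_{r-1})=1-u_r-2j$. Both are nonnegative only if $j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cyclic}]
Order $\ZZ^2$ componentwise, and write $[Z,Z']$ for the rectangle of lattice points between $Z$ and $Z'$. Put $\bd_r:=(\varepsilon_r,1-\varepsilon_r)$ and
\begin{align*}
\Gamma_p&:=\bd_\rho+\cdots+\bd_p&&(\rho-1\le p\le e-1),\\
\Delta_l&:=\Gamma_{e-1}+(1,1)+\bd_1+\cdots+\bd_{l-1}&&(1\le l\le e),\\
\Omega&:=(e+\delta,\,e-\delta).
\end{align*}
Each coordinate of $\Delta_e$ is at most
$$
\lceil(e-\rho)/2\rceil+1+e/2=e+1-\lfloor\rho/2\rfloor\le e-|\delta|,
$$
so $\Delta_e\le\Omega$. Therefore the regions
$$
\cR_l:=\{\Gamma_{\rho-1},\ldots,\Gamma_{e-1}\}\cup[\Gamma_{e-1},\Delta_l]\quad(1\le l<e),\qquad\cR_e:=[0,\Omega]
$$
increase with $l$.

Given $Z=(\gamma,\gamma')\in\cR_e$, let $p:=\rho-1+\gamma+\gamma'$. We say that $(X,Y;\gamma)$ \emph{has position $Z$} if, for every $r$,
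$$
u_r=\#\{n:\ \rho\le n\le p,\ n\equiv r\!\!\pmod e\}.
$$
In that case all $u_r\in\{0,1,2\}$. We claim that $S_l(X,Y;\gamma)\succeq0$ whenever the position lies in $\cR_l$. This contains the theorem, because $\bd_\rho\in\cR_1$, and both $(0,1)$ and $(1,0)$ lie in $\cR_1$ when $\rho=e$.

We use induction on $\sum_r(X_r+Y_r)$. If some $X_r+Y_r$ is negative, the sum is empty. If one of them is zero, Lemma~\ref{le:stop}(iii) applies. So assume that all the words are nonempty. By Lemma~\ref{le:stop}(i) and (ii), we may also assume that $Z\ne0$, and that $Z\ne\Omega$ if $l=e$.

Deleting an $\sx$ from $C_p$ raises $u_{p+1}$ by one, and deleting a $\sy$ lowers $u_p$ by one. By the deletion rule, removing an end letter of $C_p$ extracts a power of $q$ independent of $j$ and changes the position as follows:
$$
\begin{array}{c|cc}
&\sx&\sy\\\hline
\text{first letter}&+(0,1)&-(1,0)\\
\text{last letter}&+(1,0)&-(0,1)
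\end{array}
$$
Equivalently, the changes are $+\bd_p$ and $-\bd_{p+1}$ at the marked end, and $+\bd_{p+1}$ and $-\bd_p$ at the other end. There are three cases.

\smallskip
\textit{Case 1: $l<e$ and $Z=\Gamma_p$ with $\rho\le p\le e-1$.}
Delete the letter at the unmarked end of $C_p$. The new position is $\Gamma_p+\bd_{p+1}$ or $\Gamma_{p-1}$, and both lie in $\cR_l$. If $|C_p|\ge2$, the marked letters are unaffected and the inductive hypothesis applies. If $|C_p|=1$, then Lemma~\ref{le:stop}(iii), applied after the deletion, shows that only $j=0$ contributes to $S_l$.

\smallskip
\textit{Case 2: $Z$ lies in the rectangle defining $\cR_l$, and is neither its least nor its greatest point.}
Here $l=e$ or $e\le p<e+l$, so being $l$-reduced puts no condition on $C_p$. Write the least and greatest points as $Z-(c,c')$ and $Z+(d,d')$. The numbers $c+c'$, $d+d'$, $c+d$ and $c'+d'$ are all positive. Hence $c,d'>0$ or $c',d>0$. We delete the first letter of $C_p$ in the former case, and its last letter in the latter. Both new positions stay in the rectangle.

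\smallskip
\textit{Case 3: $l<e$ and $Z=\Delta_l$.}
Now $p=e+l$, so $C_p=C_l$. If the marked letter of $C_l$ is $\sy$, delete it. What remains is an arbitrary $(l+1)$-reduced tuple, with position $\Delta_l-\bd_{l+1}\in\cR_{l+1}$. If the marked letter is $\sx$, then being $l$-reduced means exactly that the marked letters of $C_l,\ldots,C_{e-1}$ are all $\sx$. Delete them in this order. What remains is an unrestricted tuple, with position $\Delta_l+\bd_l+\cdots+\bd_{e-1}=\Delta_e\in\cR_e$.

\smallskip
In Cases 2 and 3, the inductive hypothesis applies to both parts of the sum. This proves the claim.
\end{proof}

\section{Proof of Theorem~\ref{th:boundary}}\label{sec:proof}

Fix a defect, a marking and $i\in\{1,2\}$, and substitute \eqref{eq:expand} into \eqref{eq:U} with $m=2aK+\delta$. If $i=2$, we replace every factor by its reversal, keeping the same letter marked. Then $\inv_i$ is the value of $\inv$ on the concatenation
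$$
F_1\cdots F_aH_a\cdots H_1\quad(i=1),\qquad F_a\cdots F_1H_1\cdots H_a\quad(i=2).
$$
Put $\varepsilon(F)=1$ if the marked letters of the $F_k$ are now their last letters, and $\varepsilon(F)=0$ otherwise. Define $\varepsilon(H)$ likewise. Then $\varepsilon(H)=1-\varepsilon(F)$. We have $\varepsilon(F)=1$ for the inner marking with $i=1$ and for the outer marking with $i=2$, and $\varepsilon(F)=0$ in the other two cases.

\subsection{Inversions between different factors}

For a factor $B$, put $X(B):=x(B)+j$ and $Y(B):=y(B)-j$, with the exceptions
$$
X(F_k):=x(F_k)\quad(k\le s),\qquad Y(H_k):=y(H_k)\quad(k>b).
$$
In these variables \eqref{eq:R} and \eqref{eq:C} no longer involve $j$, and $\sum_BY(B)=M$. A \emph{family} is the set of all pairs of an integer $j$ and a reduced $j$-factorization with given values of all $X(B)$ and $Y(B)$. We will show that each family makes a contribution $\succeq0$.

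\begin{lemma}\label{le:cross}
Within a family,
$$
\inv_i=\sum_B\inv(B)-2(aK-b)\binom j2-\tau j+\mathrm{constant},
$$
where $\tau$ is given by the table
$$
\begin{array}{c|cc}
&i=1&i=2\\\hline
\text{$g$-defect at $k$}&k-1&a-k\\
\text{$f$-defect at $k$}&K-k&a+k-1
\end{array}
$$
\end{lemma}

\begin{proof}
The difference $\inv_i-\sum_B\inv(B)$ is the sum of $y(B)x(B')$ over all $B$ to the left of $B'$. It is quadratic in $j$. For either order of the factors, the coefficient of $j^2$ is
$$
-\bigg(\binom{2b}2+3bs+s^2\bigg)=-(aK-b).
$$
The coefficient of $j$ is $\sum_B\big(P(B)X(B)-R(B)Y(B)\big)$. Here $P(B)$ counts the factors to the left of $B$ other than $H_{b+1},\ldots,H_a$, and $R(B)$ counts the factors to the right of $B$ other than $F_1,\ldots,F_s$. These numbers are
$$
\begin{array}{ll|cc}
&&i=1&i=2\\\hline
\lambda_k:=P(F_k)=R(H_k)&(k\le a)&k-1&a-k\\
\mu_k:=P(H_k)=R(F_{k+s})&(k\le b)&K-k&a+k-1\\
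P(H_{b+k})&(k\le s)&a&K\\
R(F_k)&(k\le s)&K&a
\end{array}
$$
By \eqref{eq:R}, the difference $X(F_k)-Y(H_k)$ equals $g_k-Y(F_k)$ for $k\le s$, equals $g_k$ for $s<k\le b$, and equals $g_k+X(H_k)$ for $k>b$. For $k\le s$, the table shows that
$$
\nu_k:=P(H_{b+k})+\lambda_{b+k}=R(F_k)+\lambda_k.
$$
The common value is $K+k-1$ if $i=1$, and $K+s-k$ if $i=2$. By \eqref{eq:C}, the coefficient of $j$ is therefore
$$
\sum_{k=1}^a\lambda_kg_k+\sum_{k=1}^b\mu_kf_k+\sum_{k=1}^s\nu_kf_{b+k},
$$
which does not depend on the family. For the standard offsets it equals
$$
\sum_{n=s}^{b-1}n+\sum_{n=a}^{K-1}n+\sum_{n=K}^{K+s-1}n=aK-b,
$$
and the defect lowers it by $\tau$.
\end{proof}

Since $m-2(aK-b)=e+\delta$, the contribution of a family is a power of $q$ times
\begin{equation}\label{eq:family}
\sum_j(-1)^jq^{(e+\delta)\binom j2+\gamma j}\sum q^{\sum_B\inv(B)},\qquad\gamma:=A-\tau,
\end{equation}
where the inner sum is over the $j$-factorizations in the family.

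\subsection{Removing the auxiliary factors}

Arrange the principal factors in a cycle by the links
\begin{equation}\label{eq:links}
H_k\to F_{k+s}\ \ (k\le b),\qquad F_k\to H_k\ \ (s<k\le b),\qquad F_{b+k}\to H_k\ \ (k\le s).
\end{equation}
Two steps take $H_k$ to $H_{k'}$ with $k'\equiv k+s\pmod b$, so this is a single cycle of length $e$. Number its places $1,\ldots,e$, giving the place $e$ to $F_a$ in the inner marking and to $H_1$ in the outer marking. For $1\le k\le b$, the places are then
\begin{equation}\label{eq:places}
\begin{array}{c|cc}
&H_k&F_{k+s}\\\hline
\text{inner marking}&2\ang k-1&2\ang k\\
\text{outer marking}&2\ang{k-1}&2\ang{k+s-1}-1
\end{array}
\end{equation}
Let $\varepsilon_r$ be $\varepsilon(F)$ or $\varepsilon(H)$, according to the factor in place $r$. These numbers alternate.

\begin{lemma}\label{le:absorb}
Consider a family for any offsets such that $g_k=0$ whenever $k\le s$ or $k>b$. Then \eqref{eq:family} is a Laurent polynomial with nonnegative coefficients times a sum $S_1(X,Y;\gamma)$. At the place to which a link in \eqref{eq:links} points, $u_r$ equals $1-f_k$, $1-g_k$ or $1-f_{b+k}$, respectively.
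\end{lemma}

\begin{proof}
For each $k\le s$ and each $k>b$, we merge $F_k$ and $H_k$ into one word, which takes the place of the principal one. The new word has $x:=x(H_k)$ letters $\sx$ and $y:=y(F_k)$ letters $\sy$. Its length $n:=x+y$ is independent of $j$.

Let $k\le s$. Then $z:=x(F_k)$ is independent of $j$, and $y(H_k)=y+z$. If no pattern involves $F_k$ or $H_k$, their generating function is
$$
\qb{n+z}{x}\qb{y+z}{z}=\qb{n+z}{z}\qb nx.
$$
Otherwise, pattern (i) excludes the marked letters $\sx$ in $F_k$ and $\sy$ in $H_k$. If $n=0$, this only requires $z=0$. If $n\ge1$, it leaves two possibilities: either $H_k$ has marked letter $\sx$, or both factors have marked letter $\sy$. When $\varepsilon(H)=0$, their generating functions are
\begin{align*}
\qb{n+z-1}{x-1}\qb{y+z}{z}&=\qb{n+z-1}{z}\cdot\qb{n-1}{x-1},\\
q^x\qb{n+z-1}{x}\qb{y+z-1}{z}&=\qb{n+z-1}{z}\cdot q^x\qb{n-1}{x}.
\end{align*}
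These are the generating functions for the new word with first letter $\sx$ and $\sy$, respectively, times a common factor independent of $j$. When $\varepsilon(H)=1$, the powers $1$ and $q^x$ on the left are replaced by $q^{y+z}$ and $q^z$. We then get the generating functions for last letter $\sx$ and $\sy$, times the common factor $q^z\qb{n+z-1}{z}$. The case $k>b$ follows by reversing the words and interchanging the two letters, which preserves $\inv$.

In this way the new word inherits the marked letter of the principal factor. Pattern (iii) becomes a marked $\sx$ followed by a marked $\sy$ along a link of the third kind. The remaining patterns (i) and the patterns (ii) are the same condition along links of the second and first kinds. Every link is subject to this condition except the two that meet the place $e$. So the condition is that the tuple is $1$-reduced. The values of $u_r$ are read from \eqref{eq:R} and \eqref{eq:C}.
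\end{proof}

\subsection{Completion of the proof}

For an $f$-defect at $k$, let $\rho$ be the place of $F_{k+s}$. For a $g$-defect at $k$, let $\rho$ be the place of $H_k$ if $k\le b$, and that of $H_{k-b}$ if $k>b$. We claim that \eqref{eq:family} is $\succeq0$ provided that
\begin{equation}\label{eq:condition}
A=\tau+\varepsilon_\rho\qquad\text{and}\qquad|\delta|\le\lfloor\rho/2\rfloor-1.
\end{equation}
For an $f$-defect, or a $g$-defect at $k\le b$, this follows at once from Lemma~\ref{le:absorb} and Theorem~\ref{th:cyclic}.

For a $g$-defect at $k>b$, we have $|H_k|=x(F_k)+1$ and $\gamma=\varepsilon(H)$. Delete the letter at the unmarked end of $H_k$. This does not affect the patterns: one that involves $H_k$ needs an $\sx$ in $F_k$, in which case $|H_k|\ge2$. There are two outcomes.
\begin{itemize}
\item The letter is $\sy$. The offsets become standard, and $\gamma$ becomes $0$ by the deletion rule. This part vanishes, by Lemmas~\ref{le:absorb} and \ref{le:stop}(i).
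\item The letter is $\sx$. The offsets become standard except that $f_k=0$. Since $y(H_k)$ is independent of $j$, the value $\gamma=\varepsilon_\rho$ is unchanged. This part is $\succeq0$, by Lemma~\ref{le:absorb} and Theorem~\ref{th:cyclic}.
\end{itemize}
This proves the claim.

It remains to read off \eqref{eq:condition} from Lemma~\ref{le:cross} and \eqref{eq:places}:
$$
\begin{array}{cc|ccc}
\text{defect}&\text{marking}&A\ (i=1)&A\ (i=2)&\lfloor\rho/2\rfloor-1\\\hline
g&\text{inner}&k-1&a-k+1&\ang k-2\\
g&\text{outer}&k&a-k&\ang{k-1}-1\\
f&\text{inner}&K-k+1&a+k-1&\ang k-1\\
f&\text{outer}&K-k&a+k&\ang{k+s-1}-2
\end{array}
$$
These are the cases (a)--(d). For (e), take the $f$-defect at $b$, the inner marking and $i=1$. Then $\rho=e$ and $\tau=a$, and Theorem~\ref{th:cyclic} also allows $\gamma=0$, that is, $A=a$.\qed

\section{Concluding Remarks}\label{sec:final}

Our results fall short of the full Conjecture~\ref{conj}. They say nothing when $K\le4$, or when $\alpha+\beta$ is at distance more than $1/4$ from the even integers in the middle third of its range. In particular, they do not give a new proof of the Borwein conjecture.

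The hypotheses on $b$ enter at identifiable points. Coprimality makes \eqref{eq:chain} a single chain and \eqref{eq:links} a single cycle. The inequality $s<b$ ensures that each auxiliary factor is paired in \eqref{eq:R} with a principal one, so that it can be absorbed. It would be interesting to find a factorization that works for $b<K/3$, or for odd values of $\alpha+\beta$.

Finally, the intervals in Theorem~\ref{th:main} must serve every value of $A$ at once. For an individual $A$, Theorem~\ref{th:boundary} often allows a larger range of $\delta$.

\end{document}
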